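\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\alph*),nosep}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\BB}{\mathbf{B}}

\begin{document}
\title{Large $3$-degenerate and $2$-degenerate induced subgraphs of a planar graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $d$-degenerate if its vertices can be ordered so that each has at most $d$ earlier neighbours. We show that a planar graph on $n$ vertices has an induced $3$-degenerate subgraph on at least $(4n+1)/5$ vertices, improving the bound $3n/4$ of Gu, Kierstead, Oum, Qi, and Zhu. It also has an induced $2$-degenerate subgraph on at least $(3n+2)/5$ vertices. Either subgraph can be required to contain a prescribed vertex, and in this form both bounds are best possible for every~$n$.
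\end{abstract}

\section{Introduction}

All graphs considered are finite and simple. A graph is \emph{$d$-degenerate} if it has a vertex ordering in which each vertex is preceded by at most $d$ of its neighbours. Equivalently, it has no subgraph of minimum degree greater than $d$. The largest order $\alpha_d(G)$ of a $d$-degenerate induced subgraph of $G$ was first investigated by Alon, Kahn, and Seymour~\cite{AKS}. Following Gu, Kierstead, Oum, Qi, and Zhu~\cite{GKOQZ}, we write $\bar\alpha_d$ for the infimum of $\alpha_d(G)/|V(G)|$ over all non-null planar graphs~$G$.

Euler's formula gives $\bar\alpha_d=1$ for $d\ge5$, and the Four Colour Theorem gives $\bar\alpha_0=1/4$. The other four values are unknown.

For $d=1$, Borodin's theorem on acyclic colourings~\cite{B79} yields $\bar\alpha_1\ge2/5$. The conjecture of Albertson and Berman~\cite{AB} that $\bar\alpha_1=1/2$ was disproved in 2026 (see Jung~\cite{Jung} and Makarov~\cite{Mak}), and Cames van Batenburg, Goedgebeur, and Jooken~\cite{CGJ} showed that $\bar\alpha_1\le25/52$.

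For $d=2$, the bounds recorded in~\cite{GKOQZ} are $1/2\le\bar\alpha_2\le2/3$. For triangle-free planar graphs, Dvo\v{r}\'ak and Kelly~\cite{DK} obtained the ratio $4/5$. For $d=4$, Luko\v{t}ka, Maz\'ak, and Zhu~\cite{LMZ} proved $\bar\alpha_4\ge8/9$, while the icosahedron gives $\bar\alpha_4\le11/12$.

Our main concern is $d=3$, where the octahedron gives $\bar\alpha_3\le5/6$. Gu et al.~\cite{GKOQZ} proved that $\bar\alpha_3\ge3/4$, and conjectured that the upper bounds $2/3$, $5/6$, and $11/12$ are the true values. To our knowledge their lower bound has not been improved; see the recent account by Clow, Kim, and Stacho~\cite{CKS}. We prove that $\bar\alpha_3\ge4/5$, in the following stronger form.

\begin{theorem}\label{three}
Let $r$ be a vertex of an $n$-vertex planar graph $G$. Then $G$ has a $3$-degenerate induced subgraph that contains $r$ and has at least $(4n+1)/5$ vertices.
\end{theorem}

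The same method gives $\bar\alpha_2\ge3/5$.

\begin{theorem}\label{two}
Let $r$ be a vertex of an $n$-vertex planar graph $G$. Then $G$ has a $2$-degenerate induced subgraph that contains $r$ and has at least $(3n+2)/5$ vertices.
\end{theorem}

Both theorems are sharp for every $n$. Write $n-1=5k+s$ with $0\le s\le4$. Take $k$ octahedra, together with one $K_4$ if $s\ge3$, pairwise sharing only the vertex $r$, and add isolated vertices to reach order $n$. A $3$-degenerate induced subgraph containing $r$ misses a vertex of each octahedron, and so misses at least $\lfloor (n-1)/5\rfloor$ vertices. A $2$-degenerate one misses two vertices of each octahedron and one of the $K_4$, and so misses at least $\lfloor 2(n-1)/5\rfloor$ vertices.

We do not settle the conjectured equalities $\bar\alpha_3=5/6$ and $\bar\alpha_2=2/3$. The examples above show that no argument which can keep an arbitrary prescribed vertex will get past $4/5$ and $3/5$.

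These two ratios also arise in colouring. Borodin~\cite{B76} conjectured that every planar graph has a $5$-colouring in which any $i$ colour classes together induce an $(i-1)$-degenerate graph, for $1\le i\le4$. By taking the largest classes, one would get $\bar\alpha_d\ge(d+1)/5$ for $d\le3$. Theorems~\ref{three} and~\ref{two} establish this consequence for $d=3$ and $d=2$. Two other consequences, concerning partitions into two degenerate graphs, were proved by Thomassen~\cite{T95,T01}.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:main} states a technical theorem that implies both results. In Sections~\ref{sec:setup} and~\ref{sec:chords} we choose an extreme counterexample to it and study the chords of its boundary. The proof is finished in Section~\ref{sec:three} for $d=3$ and in Section~\ref{sec:two} for $d=2$.

\section{Notation}\label{sec:notation}

Let $G=(V,E)$ be a graph. For $v\in V$ and $Z\subseteq V$, let $\|v,Z\|$ be the number of neighbours of $v$ in $Z$, and let $G[Z]$ be the subgraph induced by $Z$. We abbreviate $Z\cup\{v\}$ to $Z+v$ and $Z-\{v\}$ to $Z-v$.

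Plane graphs may be disconnected or null, and subgraphs inherit the drawing. A vertex or edge incident with the outer face is a \emph{boundary} vertex or edge. The set of boundary vertices is $B=B(G)$, and the other vertices are \emph{interior}. Since the outer face of a subgraph contains the outer face of $G$, we have the following.

\begin{observation}\label{obs}
Let $G'$ be an induced subgraph of a plane graph $G$. Every boundary vertex or edge of $G$ that belongs to $G'$ is a boundary vertex or edge of $G'$. Moreover, every vertex of $G'$ with a neighbour in $B(G)-V(G')$ belongs to $B(G')$.
\end{observation}

\section{Main result}\label{sec:main}

From now on,
\[
d\in\{2,3\}\qquad\text{and}\qquad \mu=4-d.
\]
We want to make a plane graph $d$-degenerate by deleting at most a fraction $\mu/5$ of its vertices.

As in Thomassen's inductions~\cite{T94,T95}, boundary vertices will be more constrained than interior ones, and up to two adjacent boundary vertices will be dealt with in advance. The combination of such an initial set with a potential function comes from~\cite{GKOQZ}. There the ordering is built mostly from its end, by removing vertices of small degree. We build it mostly from its beginning. A boundary vertex of any degree may be placed next, and each of its remaining neighbours then carries one more unit of \emph{load}.

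\begin{definition}
A \emph{root set} of a plane graph is the empty set, a set consisting of one boundary vertex, or the set of ends of a boundary edge. A \emph{configuration} $(G;A,H)$ consists of a plane graph $G=(V,E)$, a root set $A$ with $|A|\le d-1$, and a set $H\subseteq B-A$. The vertices in $H$ are \emph{heavy}, and those in $B-A-H$ are \emph{light}. The \emph{load} and the \emph{weight} of $v\in V-A$ are
\[
\ell(v)=\begin{cases}0&\text{if $v$ is interior,}\\ 1&\text{if $v$ is light,}\\ 2&\text{if $v$ is heavy,}\end{cases}
\qquad
w(v)=\begin{cases}2\mu&\text{if $v$ is heavy,}\\ \mu&\text{otherwise.}\end{cases}
\]
For $L\subseteq V-A$, put $w(L)=\sum_{v\in L}w(v)$.
\end{definition}

\begin{definition}
Let $L\subseteq V-A$ and $Z\subseteq V-L$. A set $X\subseteq V$ \emph{clears} $(L,Z)$ if $L-X$ has an ordering in which every vertex $v$ is preceded by at most
\[
d-\ell(v)-\|v,Z-X\|
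\]
of its neighbours. For example, $L$ clears $(L,Z)$. The \emph{excess} of $(L,Z)$ is the integer
\[
\e(L,Z)=5\min\{|X|: X\text{ clears }(L,Z)\}-w(L).
\]
\end{definition}

One should think of $Z$ as placed before $L$. It is important that $X$ may contain vertices of $Z$. We omit braces in the second argument, writing for instance $\e(L,xy)$ for $\e(L,\{x,y\})$.

\begin{lemma}\label{rules}
In any configuration, the following hold for $L\subseteq V-A$ and $Z\subseteq V-L$.
\begin{enumerate}
\item \emph{(Splitting.)} Let $L$ be the disjoint union of $L_1$ and $L_2$. If $Z'\subseteq V-L_2$ contains every vertex of $Z\cup L_1$ that has a neighbour in $L_2$, then
\[
\e(L,Z)\le\e(L_1,Z)+\e(L_2,Z').
\]
\item \emph{(Deleting $v$.)} If $v\in L$, then $\e(L,Z)\le5-w(v)+\e(L-v,Z)$. If $v\in Z$, then $\e(L,Z)\le5+\e(L,Z-v)$.
\item \emph{(Promoting $v$.)} If $v\in L$ and $\ell(v)+\|v,Z\|\le d$, then
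\[
\e(L,Z)\le-w(v)+\e(L-v,Z+v).
\]
\item The residue of $\e(L,Z)$ modulo $5$ does not depend on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X_1$ clears $(L_1,Z)$ and $X_2$ clears $(L_2,Z')$, then $X=X_1\cup X_2$ clears $(L,Z)$: list $L_1-X$ and then $L_2-X$, each in its given order. This proves (a). For (b), add $v$ to a smallest set clearing the pair on the right. Part (c) is (a) with $L_1=\{v\}$, because the empty set clears $(\{v\},Z)$. Finally, $\e(L,Z)\equiv-w(L)\pmod 5$.
\end{proof}

We shall refer to (a)--(c) by their names. Part (d) will let us round estimates down at chords and separating triangles. Residue arguments at small separations have been used before for induced forests, for example in~\cite{WXY}.

Put $\sigma_0=0$ and $\sigma_1=\mu$. When $d=3$, put also $\sigma_2=3$.

\begin{theorem}\label{main}
Every configuration $(G;A,H)$ satisfies $\e(V-A,A)\le\sigma_{|A|}$.
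\end{theorem}

\begin{proof}[Proof of Theorems~\ref{three} and~\ref{two}, assuming Theorem~\ref{main}]
Draw $G$ so that $r$ is a boundary vertex. Theorem~\ref{main}, applied to $(G-r;\emptyset,\emptyset)$, gives a set $X\subseteq V-r$ that clears $(V-r,\emptyset)$ and satisfies $5|X|\le\mu(n-1)$. By Observation~\ref{obs}, every neighbour of $r$ has load $1$ in this configuration. Putting $r$ in front of the resulting ordering therefore shows that $G-X$ is $d$-degenerate. Its order is at least $n-\mu(n-1)/5$, which is $(4n+1)/5$ for $d=3$ and $(3n+2)/5$ for $d=2$.
\end{proof}

\section{Setup of the proof}\label{sec:setup}

Assume that Theorem~\ref{main} fails for our value of $d$. As in~\cite{GKOQZ}, call a counterexample $(G;A,H)$ \emph{extreme} if it has
\begin{enumerate}[label=(\roman*)]
\item as few vertices as possible,
\item subject to that, $|A|$ as large as possible, and
\item subject to both, as many edges as possible.
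\end{enumerate}
For the rest of the paper $(G;A,H)$ is an extreme counterexample. Thus
\begin{equation}\label{bad}
\e(V-A,A)\ge\sigma_{|A|}+1.
\end{equation}

Condition (i) will be used through the next lemma. It keeps a part $R$ of $Z$ as a root set and converts the rest of $Z$ into load.

\begin{lemma}\label{ind}
Let $L\subseteq V-A$ and $R\subseteq Z\subseteq V-L$, and put $F=Z-R$. Suppose that
\begin{enumerate}
\item $L\cup R\ne V$, and $R$ is a root set of $G[L\cup R]$ with $|R|\le d-1$;
\item $F\subseteq B$, and $\ell(v)+\|v,F\|\le2$ for all $v\in L$.
\end{enumerate}
Let $p$ be the number of vertices $v\in L-H$ with $\ell(v)+\|v,F\|=2$. Then
\[
\e(L,Z)\le\sigma_{|R|}+\mu p.
\]
\end{lemma}

\begin{proof}
Let $G'=G[L\cup R]$ and $H'=\{v\in L:\ell(v)+\|v,F\|=2\}$. By Observation~\ref{obs}, every $v\in L$ with $\ell(v)+\|v,F\|\ge1$ lies in $B(G')$. Hence $(G';R,H')$ is a configuration in which each $v\in L$ has load at least $\ell(v)+\|v,F\|$, and in which $L$ has weight $w(L)+\mu p$. By (i), some set $X$ with $5|X|\le w(L)+\mu p+\sigma_{|R|}$ clears $(L,R)$ in this configuration. The same set clears $(L,Z)$ in $(G;A,H)$.
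\end{proof}

When applying Lemma~\ref{ind} we specify $R$ and $p$. Note that $p=0$ if $R=Z$. By Observation~\ref{obs}, $R$ is a root set of $G[L\cup R]$ whenever $R\subseteq A$, and whenever $R$ consists of a single vertex that lies in $B$ or has a neighbour in $F$.

\begin{lemma}\label{cycle}
The set $A$ is nonempty, and the outer face of $G$ is bounded by a cycle.
\end{lemma}

\begin{proof}
Suppose that $|V|\le2$. By \eqref{bad} the empty set does not clear $(V-A,A)$, so $d=2$, $|V|=2$, and there is a heavy vertex $v$. But then $\{v\}$ clears $(V-A,A)$ and $w(V-A)+\sigma_{|A|}\ge6$, contrary to \eqref{bad}. Thus $|V|\ge3$.

Suppose that $A=\emptyset$, and take $r\in B$. By (ii), $(G;\{r\},H-r)$ is not a counterexample. Promoting $r$ gives $\e(V,\emptyset)\le-w(r)+\sigma_1\le0$, contrary to \eqref{bad}.

Adding an edge cannot decrease the excess if loads and weights are unchanged. So by (iii), no edge can be added to the drawing in such a way that $B$ is unchanged and $A$ remains a root set. In particular $G$ is connected, since otherwise we could join two components incident with a common face.

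Suppose that the boundary walk of the outer face visits a vertex $v$ more than once. Then for each visit $uvu'$, the vertices $u$ and $u'$ lie in different components of $G-v$. If $|A|=2$, fix one traversal of the edge of $G[A]$ by the walk; at most one visit to $v$ uses this traversal. Choose a visit $uvu'$ that does not use it (any visit if $|A|=1$), and draw the edge $uu'$ in the outer face alongside the path $uvu'$. This preserves $B$ and the root set $A$, a contradiction. Hence the walk is a cycle.
\end{proof}

We denote this cycle by $\BB$.

\section{Properties of chords}\label{sec:chords}

By a \emph{chord} we mean a chord of $\BB$. A chord $xy$ cuts the closed disc bounded by $\BB$ into two parts, and so partitions $V-\{x,y\}$ into two nonempty sets with no edges between them. These are the \emph{sides} of $xy$. A side disjoint from $A$ is a \emph{pocket} of $xy$. Every chord has a pocket, because $A$ cannot meet both sides. If $L$ is a pocket of $xy$, then by planarity every chord with an end in $L$ has its other end in $L\cup\{x,y\}$, and has a pocket properly contained in $L$.

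\begin{lemma}\label{pocket}
If $L$ is a pocket of a chord $xy$, then
\begin{enumerate}
\item $\e(L,xy)\ge1$,
\item $\e(L,x)=\e(L,y)$, and
\item $\e(L,\emptyset)\ge2\mu-9$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\subseteq\{x,y\}$ and $M=V-A-L-D$. Deleting the vertices of $D$ and splitting, we get
\[
\e(V-A,A)\le5|D|-w(D-A)+\e(M,A-D)+\e(L,\{x,y\}-D).
\]
Lemma~\ref{ind} with $R=A-D$ gives $\e(M,A-D)\le\sigma_{|A-D|}\le\sigma_{|A|}-\mu|A\cap D|$. Also $w(D-A)\ge\mu|D-A|$. So \eqref{bad} implies
\[
\e(L,\{x,y\}-D)\ge1-(5-\mu)|D|.
\]
This proves (a) and (c), and shows that $\e(L,x)$ and $\e(L,y)$ are at least $\mu-4$. Both are at most $\mu$, by Lemma~\ref{ind} with $R=\{x\}$ and $R=\{y\}$ respectively. They are congruent modulo $5$ by Lemma~\ref{rules}(d), so they are equal.
\end{proof}

A pocket $L$ of $xy$ is \emph{good} if $\e(L,x)=\e(L,y)\le-2$. A good pocket pays part of the cost of deleting either end of its chord.

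\begin{lemma}\label{good}
Let $L$ be a pocket of a chord $xy$ such that $\e(L,xy)\le3$ and $\ell(v)<d$ for all $v\in L$. If every pocket properly contained in $L$ is good, then $L$ is good.
\end{lemma}

\begin{proof}
We first show that the common value of $\e(L,x)$ and $\e(L,y)$ is at most $0$. Suppose that there is a chord $yz$ with $z\in L$, and let $L'\subsetneq L$ be a pocket of it. Splitting, and using Lemma~\ref{ind} with $R=\{x\}$, we obtain
\[
\e(L,x)\le\e(L-L',x)+\e(L',z)\le\mu-2\le0.
\]
If there is no such chord, then $y$ has exactly one neighbour $y'$ in $L\cap B$. As $\ell(y')<d$, we may promote $y'$. Lemma~\ref{ind} with $R=\{y'\}$ and $p=0$ then gives
\[
\e(L,y)\le-w(y')+\e(L-y',yy')\le-w(y')+\mu\le0.
\]

By Lemma~\ref{pocket}(a), $\e(L,xy)\in\{1,2,3\}$. So by Lemma~\ref{rules}(d) the common value is neither $0$ nor $-1$, and $L$ is good.
\end{proof}

\begin{lemma}\label{oneroot}
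If $A=\{r\}$, then some chord incident with $r$ has a pocket that is not good.
\end{lemma}

\begin{proof}
Suppose first that $r$ is incident with no chord, so that it has exactly two neighbours $a,b$ in $B$. We show that $\e(V-r,r)\le\mu$, contrary to \eqref{bad}. By symmetry there are three cases.

\medskip\noindent
{\it Case 1: $a$ and $b$ are light.} Promote $a$, and apply Lemma~\ref{ind} with $R=\{a\}$. Only $b$ is counted by $p$, so $\e(V-r,r)\le-\mu+\mu+\mu=\mu$.

\medskip\noindent
{\it Case 2: $a$ is heavy and $d=3$.} By (ii), $(G;\{r,a\},H-a)$ is not a counterexample. Promoting $a$ gives $\e(V-r,r)\le-2+\sigma_2=1$.

\medskip\noindent
{\it Case 3: $a$ is heavy and $d=2$.} Delete $a$, at cost $5-w(a)=1$. If $b$ is heavy, delete it too and apply Lemma~\ref{ind} with $R=\emptyset$ and $p=0$. This gives $\e(V-r,r)\le2$. If $b$ is light, promote it and apply Lemma~\ref{ind} with $R=\{b\}$ and $p=0$. This gives $\e(V-r,r)\le1-2+2=1$.

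\medskip
Hence there is a chord $rz$. Its sides $L_1$ and $L_2$ are both pockets. If both are good, then deleting $z$ and splitting gives
\[
\e(V-r,r)\le5-w(z)+\e(L_1,r)+\e(L_2,r)\le1-\mu\le0,
\]
again contrary to \eqref{bad}.
\end{proof}

\section{The final contradiction for $d=3$}\label{sec:three}

In this section $d=3$. Heavy vertices have weight $2$, the other vertices outside $A$ have weight $1$, and $(\sigma_0,\sigma_1,\sigma_2)=(0,1,3)$.

\begin{lemma}\label{allgood}
Every pocket is good, and $|A|=2$.
\end{lemma}

\begin{proof}
If $L$ is a pocket of $xy$, then $xy$ is a boundary edge of $G[L\cup\{x,y\}]$. So $\e(L,xy)\le3$ by Lemma~\ref{ind} with $R=\{x,y\}$. Lemma~\ref{good} and induction on $|L|$ now show that every pocket is good. Hence $|A|=2$ by Lemmas~\ref{cycle} and~\ref{oneroot}.
\end{proof}

Write $A=\{x,y\}$ and $U=V-A$. Then $xy$ is an edge of $\BB$, and \eqref{bad} says that $\e(U,A)\ge4$. Let $x'$ and $y'$ be the other neighbours of $x$ and $y$, respectively, along $\BB$. Possibly $x'=y'$.

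\begin{lemma}\label{heavy}
No chord is incident with $x$ or $y$, and both $x'$ and $y'$ are heavy.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $x$ and $x'$. Follow the path $\BB-xy$ from $x$ to $y$, and let $z$ be the last neighbour of $x$ before $y$. Suppose that $z\ne x'$. Then $xz$ is a chord. Let $L$ be its pocket, and put $M=U-L-z$. As $x$ has no neighbour in $M\cap B$, Lemma~\ref{ind} with $R=\{y\}$ and $p=0$ gives $\e(M,A)\le1$. Deleting $z$ and splitting, we get
\[
\e(U,A)\le5-w(z)+\e(M,A)+\e(L,x)\le4+1-2=3,
\]
a contradiction. So no chord is incident with $x$. If $x'$ is light, then Lemma~\ref{ind} with $R=\{y\}$ and $p=1$ gives $\e(U,A)\le2$, again a contradiction.
\end{proof}

\begin{lemma}\label{common}
At most one interior vertex is adjacent to both $x$ and $y$.
\end{lemma}

\begin{proof}
Suppose there are at least two. Since $xy$ is an edge of $\BB$, the triangles that these vertices form with $xy$ bound nested discs. Let $xyu$ bound the smallest disc and $xyz$ the second smallest, and let $L$ be the set of vertices strictly inside $xyz$. All vertices of $L$ have load $0$, and $u$ is the only one adjacent to both $x$ and $y$. We have
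\begin{equation}\label{upper}
\e(L,xyz)\le3,\qquad \e(L,yz)\le1,\qquad \e(L,xy)\le0.
\end{equation}
Each of these follows from Lemma~\ref{ind} with $p=0$. For the first, take $R=\{y,z\}$, noting that $yz$ is a boundary edge of $G[L\cup\{y,z\}]$. For the second, take $R=\{z\}$. For the third, promote $u$ and take $R=\{u\}$.

Next we split $L$ off from $U$, either at once or after deleting $z$, and apply Lemma~\ref{ind} with $R=A$ to the remaining part. This gives
\begin{align*}
4\le\e(U,A)&\le\e(U-L,A)+\e(L,xyz)\le3+\e(L,xyz),\\
4\le\e(U,A)&\le4+\e(U-L-z,A)+\e(L,xy)\le7+\e(L,xy).
\end{align*}
Thus $1\le\e(L,xyz)\le3$ and $-3\le\e(L,xy)\le0$. By Lemma~\ref{rules}(d), the three excesses in \eqref{upper} have a common residue modulo $5$, which must therefore be $2$ or $3$. Consequently $\e(L,yz)\le-2$.

By Lemma~\ref{heavy}, $y'$ is heavy and is the only neighbour of $y$ in $U\cap B$. Promoting $y'$ and applying Lemma~\ref{ind} with $R=\{y'\}$ and $p=0$, we get $\e(U-L,y)\le-2+1=-1$. Now deleting $x$ and splitting gives
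\[
\e(U,A)\le5+\e(U-L,y)+\e(L,yz)\le5-1-2=2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $d=3$]
As $x'$ is heavy, deleting it gives $\e(U,A)\le3+\e(U-x',A)$. To contradict \eqref{bad}, it suffices to show that $\e(U-x',A)\le0$.

Suppose that $x'\ne y'$. By Lemma~\ref{heavy}, $y'$ is the only boundary vertex in $U-x'$ with a neighbour in $A$, and $\ell(y')+\|y',A\|=3$. Promote $y'$ and apply Lemma~\ref{ind} with $R=\{y'\}$. By Lemma~\ref{common} we have $p\le1$, so $\e(U-x',A)\le-2+1+1=0$.

Suppose that $x'=y'$. Then all vertices of $U-x'$ are interior. If none is adjacent to both $x$ and $y$, apply Lemma~\ref{ind} with $R=\emptyset$ and $p=0$. Otherwise there is exactly one such vertex $u$. Promote $u$ and apply Lemma~\ref{ind} with $R=\{u\}$ and $p=0$. In both cases $\e(U-x',A)\le0$.
\end{proof}

\section{The final contradiction for $d=2$}\label{sec:two}

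In this section $d=2$. By Lemma~\ref{cycle}, $A=\{r\}$ for some vertex $r$. Heavy vertices have weight $4$, the other vertices of $V-r$ have weight $2$, and $\sigma_1=2$.

\begin{lemma}\label{lightgood}
Every pocket without heavy vertices is good.
\end{lemma}

\begin{proof}
Let $L$ be such a pocket, of a chord $xy$. By induction on $|L|$, we may assume that all pockets properly contained in $L$ are good. By Lemma~\ref{good}, it suffices to prove that $\e(L,xy)\le3$. Follow $\BB$ from $x$ to $y$ through $L$, and let $v$ be the last neighbour of $x$ before $y$.

\medskip\noindent
{\it Case 1: there is a chord $vz$.} If $vx$ is a chord, choose $z=x$. Let $L'\subsetneq L$ be a pocket of $vz$, and put $M=L-L'-v$. By the choice of $v$ and $z$, the vertex $x$ has no neighbour in $M\cap B$. So Lemma~\ref{ind} with $R=\{y\}$ and $p=0$ gives $\e(M,xy)\le2$. Deleting $v$ and splitting, we obtain
\[
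\e(L,xy)\le3+\e(M,xy)+\e(L',z)\le3+2-2=3.
\]

\noindent
{\it Case 2: no chord is incident with $v$.} Then $v$ is the only neighbour of $x$ in $L\cap B$, and Lemma~\ref{ind} with $R=\{y\}$ and $p=1$ gives $\e(L,xy)\le4$.

We claim that $\e(L-v,v)\le0$. If $v$ has no neighbour in $L\cap B$, this is Lemma~\ref{ind} with $R=\emptyset$ and $p=0$. Otherwise $v$ has exactly one such neighbour $v'$, and the claim follows by promoting $v'$ and applying Lemma~\ref{ind} with $R=\{v'\}$ and $p=0$.

Promoting $v$ now gives $\e(L,\emptyset)\le-2$, while $\e(L,\emptyset)\ge-5$ by Lemma~\ref{pocket}(c). Hence $\e(L,\emptyset)\not\equiv4\pmod5$, and $\e(L,xy)\le3$ by Lemma~\ref{rules}(d).
\end{proof}

\begin{lemma}\label{swap}
Every heavy vertex is incident with a chord.
\end{lemma}

\begin{proof}
Let $h\in H$, and consider the configuration $(G;\{h\},H-h+r)$. The weight of $V-h$ in it equals $w(V-r)$. Suppose that $X$ clears $(V-h,\{h\})$ in this configuration. Take the corresponding ordering, and put $h$ in front if $h\notin X$.

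Since $d=2$ and $r$ is now heavy, neither $h$ nor $r$, if present, has an earlier neighbour. So moving $r$ to the front, if $r\notin X$, changes no vertex's set of earlier neighbours. It follows that $X$ clears $(V-r,\{r\})$ in $(G;A,H)$. Thus $(G;\{h\},H-h+r)$ is also an extreme counterexample, and Lemma~\ref{oneroot} applied to it gives a chord incident with $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $d=2$]
By Lemmas~\ref{oneroot} and~\ref{lightgood}, $H\ne\emptyset$. By Lemma~\ref{swap}, we can choose a chord $xy$ with $x\in H$ and a pocket $L$ of $xy$. Do so with $|L|$ as small as possible. A heavy vertex in $L$ would be incident with a chord having a smaller pocket, so $L\cap H=\emptyset$. Hence $L$ is good by Lemma~\ref{lightgood}.

Put $M=V-L-\{r,x\}$. Deleting $x$, splitting, and applying Lemma~\ref{ind} with $R=\{r\}$, we get
\[
\e(V-r,r)\le5-w(x)+\e(M,r)+\e(L,y)\le1+2-2=1.
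\]
This contradicts \eqref{bad}.
\end{proof}

\end{document}
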